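\documentclass[oneside,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{A short proof of the rigidity of Doyle circle packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hua and Zhou proved that a locally univalent circle packing of the hexagonal triangulation is a regular packing or a Doyle spiral as soon as the ratios of adjacent radii have a positive lower bound in one lattice direction. We give a self-contained proof of this theorem in about one page. Once the incircles of the faces are added to the packing, every angle is an increasing $1$-Lipschitz function of a single variable, and one test function shows that the angles are invariant under a translation. No variational principle, edge weights or random walks are needed.

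Moreover, we give a second elementary proof, which does not use the lower bound. It is therefore a short proof of the Doyle conjecture, recently settled by Hua and Zhou. It finds a contradiction by multiplying ratios of radii around a lattice triangle.

\medskip
\noindent\textbf{Mathematics Subject Classification (2020):} 52C25, 52C26
\end{abstract}

\section{Introduction}\label{sec:intro}

Circle packings serve as discrete models of conformal maps, a point of view proposed by Thurston and justified by Rodin and Sullivan \cite{RS}. A basic question is to what extent the tangency pattern of an infinite packing determines its radii. We use the following terminology; see Stephenson \cite{St} for background.

\begin{defn}
Let $\mathcal{T}=(V,E,F)$ be an oriented triangulation of the plane. A \textbf{circle packing} of $\mathcal{T}$ is a family $\mathcal{P}=\{C_v\}_{v\in V}$ of circles in $\CC$ such that
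\begin{enumerate}
\item the two circles at the ends of any edge are externally tangent;
\item the centers of the three circles of any positively oriented face span a positively oriented triangle.
\end{enumerate}
The packing is \textbf{locally univalent} if the triangles around each vertex have pairwise disjoint interiors. It is \textbf{univalent} if all its circles have pairwise disjoint interiors.
\end{defn}

We are concerned with one triangulation.

\begin{defn}
The \textbf{hexagonal triangulation} $\mathcal{T}_H=(H,E_H,F_H)$ is the tiling of $\CC$ by unit equilateral triangles with vertex set
\[
H=\{v_{m,n}=m+ne^{\pi i/3}: m,n\in\ZZ\}.
\]
For a packing of $\mathcal{T}_H$, the radius of the circle at $v=v_{m,n}$ is written $r_v$ or $r_{m,n}$.
\end{defn}

Rodin and Sullivan \cite{RS} showed that a univalent packing of $\mathcal{T}_H$ is \textbf{regular}, that is, all its radii are equal. Rigidity theorems for univalent packings of general infinite triangulations were obtained by Schramm \cite{Sch1} and He \cite{He}. Under local univalence alone, further examples appear.

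\begin{defn}
A locally univalent packing of $\mathcal{T}_H$ is a \textbf{Doyle spiral} if, for some $r_0,x,y>0$,
\begin{equation}\label{spiral}
r_{m,n}=r_0x^my^n,\qquad\forall m,n\in\ZZ.
\end{equation}
The case $x=y=1$ is the regular packing.
\end{defn}

Doyle asked whether this list is complete; see \cite[Open Question 14.9]{St}.

\begin{conj}[Doyle]\label{conj}
The radii of every locally univalent circle packing of $\mathcal{T}_H$ have the form \eqref{spiral}.
\end{conj}

Beardon, Dubejko and Stephenson \cite{BDS} confirmed this for packings in which any two circles coincide or have disjoint interiors, and Bobenko and Hoffmann \cite{BH} for conformally symmetric packings. Schramm \cite{Sch2} found that the analogous statement fails for orthogonal patterns on the square grid. The purpose of this paper is to give a short proof of the main theorem of Hua and Zhou \cite{HZ1}.

\begin{thm}[{\cite[Theorem 1.6]{HZ1}}]\label{thm:main}
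Suppose that a locally univalent circle packing $\mathcal{P}$ of $\mathcal{T}_H$ satisfies, for some $c>0$,
\begin{equation}\label{bound}
\frac{r_{m+1,n}}{r_{m,n}}\ge c,\qquad\forall m,n\in\ZZ.
\end{equation}
Then $\mathcal{P}$ is a regular hexagonal packing or a Doyle spiral.
\end{thm}

Very recently, Hua and Zhou proved the whole conjecture \cite{HZ2} and then simplified their argument \cite{HZ3}. Our second proof of Theorem \ref{thm:main}, which is independent of the first, makes no use of \eqref{bound}. It thus gives their stronger result as well.

\begin{thm}[{\cite[Theorem 1.1]{HZ2}}]\label{thm:doyle}
Conjecture \ref{conj} is true.
\end{thm}

The idea of comparing a packing with its translate is taken from \cite{HZ1}. In that paper each angle is a function of three radii. The authors interpolate between each face and its translate, and integrate the derivatives of the angles to define edge weights. The weights are symmetric and positive by the variational lemma of Colin de Verdi\`ere \cite{CdV}, and bounded by a derivative estimate. They then quote a volume growth criterion for recurrence and the Liouville theorem for recurrent networks.

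Our first proof treats the inradii of the faces as additional variables. Each angle then equals $2\arctan e^s$, where $s$ is the difference of two logarithmic radii. The only property of this function that we need is that its derivative lies in $(0,1]$. Testing the angle sums against one truncated function and completing a square shows that the angles do not change under the translation. This replaces all the steps listed above, including the two quoted theorems. The parabolicity of the plane is still the reason why the argument works, but it enters only through the convergence of $\sum 1/(n\ln^2n)$.

The second proof has a different mechanism. We show that if the ratio of adjacent radii in some direction exceeds a number $t$ on one edge, then it exceeds $t$ along many long straight segments in that direction. If the packing is not of the form \eqref{spiral}, three such segments bound a triangle around which the product of the ratios is larger than $1$, which is absurd. The angle potential on the medial graph, the families of paths and the asymptotics along rays used in \cite{HZ2,HZ3} are not required.

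\begin{rem}
Several ingredients come from earlier work.
\begin{enumerate}[a.]
\item Writing the angle equations with radii at both vertices and faces is a known device; see Brightwell and Scheinerman \cite{BrS} and Bobenko and Springborn \cite{BoS}. The function $2\arctan e^s$ also occurs in \cite[Lemma 2.2]{HZ2}, and the sign rule in Lemma \ref{lem:angle} below is used in \cite[Lemma 3.2]{HZ3} to orient paths.
\item Truncations, and functions of finite Dirichlet energy that tend to infinity, are classical tools for parabolic networks; see \cite{So} for background. The last step of the first proof is a variant of the monotonicity argument that ends the proof in \cite{HZ1}.
\item In the second proof, a summation by parts moves a difference from the angles to the other factors. Hua and Zhou use this step for vertex scalings in \cite[Lemma 4.1]{HZ4}, where the ratios of adjacent scale factors are bounded a priori. Circle packings obey no such bound. The truncated estimate of Lemma \ref{lem:local}, the segments of Lemma \ref{lem:rows} and the triangle argument make up for its absence.
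\end{enumerate}
\end{rem}

The paper has three further sections. Section \ref{sec:pre} fixes the notation and records the angle sums. Section \ref{sec:main} contains the short proof of Theorem \ref{thm:main}. In Section \ref{sec:doyle}, which that proof does not depend on, we prove Theorem \ref{thm:doyle}.

\section{Preliminaries}\label{sec:pre}

From now on $\mathcal{P}$ is a locally univalent circle packing of $\mathcal{T}_H$.

\subsection{Angles and incircles of locally univalent circle packings}

A \textbf{corner} is a pair $(v,T)$ consisting of a face $T$ and a vertex $v$ of $T$. For $T=\{v,a,b\}$, the centers of $C_v,C_a,C_b$ span a triangle with sides $r_v+r_a$, $r_v+r_b$ and $r_a+r_b$. Let $\theta(v,T)$ be its angle at the center of $C_v$, and let $r_T$ be its inradius. We have
\begin{equation}\label{sums}
\sum_{v\in T}\theta(v,T)=\pi,\quad\forall T\in F_H,\qquad\qquad
\sum_{T\ni v}\theta(v,T)=2\pi,\quad\forall v\in H,
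\end{equation}
where the second identity expresses local univalence. The semiperimeter of the triangle is $r_v+r_a+r_b$, so the half-angle formulas of trigonometry read
\begin{equation}\label{half}
\tan\frac{\theta(v,T)}2=\frac{r_T}{r_v},\qquad
\sin\frac{\theta(v,T)}2=S\Big(\frac{r_a}{r_v}\Big)S\Big(\frac{r_b}{r_v}\Big),
\end{equation}
with the strictly increasing function $S(x)=\sqrt{x/(1+x)}$.

\subsection{Difference operators}

We identify each face of $\mathcal{T}_H$ with its centroid, so that $X=H\cup F_H$ is a discrete subset of $\CC$. For a function $f$ on $X$, define a function on corners by
\[
df(v,T)=f_T-f_v.
\]
Fix $\omega\in H$ with $|\omega|=1$. If $\xi$ is a vertex, a face or a corner, let $\xi'$ be its translate by $\omega$. For a function $f$ of such objects, put
\[
Df(\xi)=f(\xi')-f(\xi).
\]
By \eqref{sums}, $D\theta$ sums to zero over the corners of each face, and over the corners at each vertex. Hence
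\begin{equation}\label{test}
\sum D\theta\,df=0\qquad\text{for every finitely supported } f:X\to\mathbb{R}.
\end{equation}
Here and below, a sum without an index runs over all corners.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Take $\omega=1$, and define $u=\ln r$ and $h=Du$ on all of $X$. Condition \eqref{bound} says that $h\ge\ln c$ on $H$.

\begin{lem}\label{lem:angle}
At every corner, $\operatorname{sgn}D\theta=\operatorname{sgn}dh$ and $(D\theta)^2\le D\theta\,dh$.
\end{lem}

\begin{proof}
Let $G(s)=2\arctan e^s$. By \eqref{half} we have $\theta=G(du)$, and so $D\theta=G(du+dh)-G(du)$. Both claims follow, since the derivative of $G$ is $1/\cosh s\in(0,1]$.
\end{proof}

The next lemma is the key step.

\begin{lem}\label{lem:key}
If \eqref{bound} holds, then $D\theta\equiv0$ and $h$ is constant.
\end{lem}

\begin{proof}
Every face $T$ has a corner $(v,T)$ with $D\theta\ge0$, and there $h_T\ge h_v$ by Lemma \ref{lem:angle}. Thus $h\ge\ln c$ on $X$.

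Let $g(z)=\ln\ln(3+|z|)$. For $n\ge2$ there are $O(n)$ corners $(v,T)$ with $n\le 2+|v|<n+1$, and $|dg|\le 1/(n\ln n)$ at each of them. Therefore $\sum(dg)^2<\infty$.

Let $\varepsilon,M>0$. Since $h$ is bounded below and $g$ tends to infinity, the function
\[
f=\min\{h+\varepsilon g-M,\,0\}
\]
has finite support in $X$. The truncation is nondecreasing and $1$-Lipschitz, so $df=\lambda\,(dh+\varepsilon\,dg)$ with $0\le\lambda\le1$ at each corner. We take $\lambda=1$ where $f_v,f_T<0$, and $\lambda=0$ where $f_v=f_T=0$. By \eqref{test}, Lemma \ref{lem:angle} and the inequality $(D\theta+\varepsilon\,dg)^2\ge0$,
\[
0=2\sum D\theta\,df
\ \ge\ \sum\lambda\big(2(D\theta)^2+2\varepsilon\,D\theta\,dg\big)
\ \ge\ \sum\lambda\,(D\theta)^2-\varepsilon^2\sum(dg)^2 .
\]
Any given corner has $\lambda=1$ once $M$ is large, so $(D\theta)^2\le\varepsilon^2\sum(dg)^2$ at that corner. Letting $\varepsilon\to0$ gives $D\theta\equiv0$. Then $dh\equiv0$ by Lemma \ref{lem:angle}, and $h$ is constant.
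\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:key}, $r_{m,n}=r_{0,n}x^m$ for some $x>0$. Put $y_n=r_{0,n+1}/r_{0,n}$. Relative to $r_{m,n}$, the radii at the neighbors $v_{m+1,n}$, $v_{m,n+1}$, $v_{m-1,n+1}$, $v_{m-1,n}$ are $x$, $y_n$, $y_n/x$, $1/x$. By the sine formula in \eqref{half}, the three angles above $v_{m,n}$ add up to $A(y_n)$, where $A$ is a strictly increasing function determined by $x$. The three angles below $v_{m,n+1}$ then add up to $2\pi-A(y_{n+1})$.

Since $D\theta\equiv0$, these six angles are exactly the angles of two adjacent faces in the strip between rows $n$ and $n+1$, so their sum is $2\pi$. Hence $A(y_n)=A(y_{n+1})$ for all $n$. Thus $y_n$ is a constant $y$, and \eqref{spiral} holds.
\end{proof}

\section{Rigidity without a bound on the ratios of radii}\label{sec:doyle}

In this section \eqref{bound} is not assumed. Fix a unit vector $\omega\in H$ and a number $t>0$. The letter $C$ denotes positive constants that depend only on $t$. For $v\in H$ and $T\in F_H$, set
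\[
q_v=\frac{r_{v'}}{r_v},\qquad
\varphi_v=\min\{\max\{q_v-t,0\},\,t\},\qquad
E_T=-\sum_{v\in T}D\theta(v,T)\,\varphi_v .
\]
Thus $0\le\varphi\le t$, and $\varphi_v>0$ exactly when $q_v>t$. Also, $|\varphi_v-\varphi_w|$ is the length of the part of $[t,2t]$ lying between $q_v$ and $q_w$.

We first show that the energy $E_T$ controls the variation of $\varphi$ in the direction $\omega$, however thin the triangles may be.

\begin{lem}\label{lem:local}
The following statements hold.
\begin{enumerate}[(a)]
\item $E_T\ge0$, with equality only if $\varphi$ is constant on the vertices of $T$.
\item For each $v\in H$, one of the two faces $T$ containing $\{v,v'\}$ satisfies $(D\varphi_v)^2\le CE_T$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\mu$ be the median of the three values of $\varphi$ on $T$. Since $D\theta$ sums to zero on $T$,
\begin{equation}\label{median}
E_T=\sum_{p\in T}D\theta(p,T)\,(\mu-\varphi_p).
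\end{equation}
Suppose that $T=\{p,a,b\}$ and $\varphi_p\ne\mu$. Write
\[
\alpha=\frac{r_a}{r_p},\qquad \alpha'=\frac{r_{a'}}{r_{p'}}=\alpha\,\frac{q_a}{q_p},\qquad
\beta=\frac{r_b}{r_p},\qquad \beta'=\frac{r_{b'}}{r_{p'}}=\beta\,\frac{q_b}{q_p}.
\]
Both $\varphi_a-\varphi_p$ and $\varphi_b-\varphi_p$ have the sign of $\mu-\varphi_p$, hence so do $\alpha'-\alpha$ and $\beta'-\beta$. By the sine formula in \eqref{half}, $D\theta(p,T)$ has this sign too. So each term of \eqref{median} with $\varphi_p\neq\mu$ is positive, which proves (a). The same formula gives
\begin{equation}\label{gap}
|D\theta(p,T)|\ge2\,|S(\alpha')S(\beta')-S(\alpha)S(\beta)|
\ge2\,S(\max\{\alpha,\alpha'\})\,|S(\beta')-S(\beta)|.
\end{equation}

(b) Put $w=v'$ and assume $\varphi_v\ne\varphi_w$. Some angle at $w$ is at least $\pi/3$. Since $S<1$ and $S(1/3)=1/2$, formula \eqref{half} shows that the other two vertices of its face have radii at least $r_w/3$. They are adjacent, so one of them differs from both $v$ and $w'$. It therefore equals $a$ or $a'$, where $a$ is a common neighbor of $v$ and $w$. We take $T=\{v,w,a\}$, so that
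\[
\max\{r_a,r_{a'}\}\ge r_w/3.
\]

Label $\{v,w\}=\{p,b\}$ in such a way that $|\mu-\varphi_p|\ge|D\varphi_v|/2>0$. Then $\varphi_p\ne\varphi_a$, so some $s\in[t,2t]$ lies between $q_p$ and $q_a$. In both cases $q_p\le s\le q_a$ and $q_a\le s\le q_p$ we have
\[
\max\{\alpha,\alpha'\}=\frac{\max\{sr_a,r_{a'}\}}{\min\{sr_p,r_{p'}\}}
\ge\frac{\min\{s,1\}\,r_w/3}{\max\{s,1\}\,r_w}\ge\frac1C,
\]
where we used that $w$ is $p$ or $p'$.

Next, $(\beta,\beta')$ equals $(q_v,q_w)$ or $(1/q_v,1/q_w)$. The functions $S(q)$ and $S(1/q)$ are monotone on $(0,\infty)$, and their derivatives are bounded away from zero on $[t,2t]$. Hence $|S(\beta')-S(\beta)|\ge|D\varphi_v|/C$. By \eqref{gap}, the term of $p$ in \eqref{median} is at least $(D\varphi_v)^2/C$.
\end{proof}

Let $B_N=\{v\in H:|v|\le N\}$. A \textbf{row} in the direction $\omega$ is a set $v+\ZZ\omega$ with $v\in H$. We call it \textbf{$N$-good} if it meets $B_{4N}$ and $q>t$ at all of its vertices in $B_{8N}$.

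\begin{lem}\label{lem:rows}
If $t<\sup_H q$, then the number $k_N$ of $N$-good rows tends to infinity with $N$.
\end{lem}

\begin{proof}
If $\varphi$ is constant, then it is positive and every row meeting $B_{4N}$ is $N$-good. So by Lemma \ref{lem:local}(a) we may assume that $E_{T_0}>0$ for some face $T_0$. For $N\ge2$ let $\mathcal{E}_N$ be the sum of $E_T$ over the faces with a vertex in $B_N$, and let
\[
V_N=\frac1N\sum_{v\in B_N}|D\varphi_v|.
\]

We first bound $\mathcal{E}_N$. Fix a smooth function $\chi:\CC\to[0,1]$ equal to $1$ for $|z|\le2$ and to $0$ for $|z|\ge3$, and put $\eta(z)=\chi(z/N)$. Regard $\varphi$ as a function of corners by $\varphi(v,T)=\varphi_v$. Since $D\theta$ sums to zero at each vertex, we have $\sum D\theta(v,T)\,\varphi_v\eta_v=0$. Using this and then summing by parts, we get
\[
\mathcal{E}_N\le\sum_{T\in F_H}\eta_TE_T=-\sum D\theta\,\varphi\,d\eta
=\sum\theta(v',T')\,D(\varphi\,d\eta)(v,T).
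\]
The last summand vanishes unless $v\in B_{4N}$. Moreover $\theta<\pi$, and
\[
|D(\varphi\,d\eta)(v,T)|=|D\varphi_v\;d\eta(v',T')+\varphi_v\;Dd\eta(v,T)|
\le\frac CN|D\varphi_v|+\frac C{N^2}\varphi_v .
\]
Therefore
\begin{equation}\label{energy}
\mathcal{E}_N\le CV_{4N}+\frac C{N^2}\sum_{v\in B_{4N}}\varphi_v .
\end{equation}

We claim that $V_N\to0$. Each face has only one edge parallel to $\omega$, so Lemma \ref{lem:local}, \eqref{energy} and $\varphi\le t$ give
\begin{equation}\label{squares}
\sum_{v\in B_N}(D\varphi_v)^2\le C(V_{4N}+1).
\end{equation}
By the Cauchy--Schwarz inequality, $V_N^2\le C_0(V_{4N}+1)$ for a constant $C_0$. If $V_N\ge5C_0+1$ for some $N$, then $V_{4N}\ge5V_N$, and by induction $V_{4^jN}\ge5^jV_N$ for all $j$. This contradicts the trivial bound $V_{4^jN}\le C4^jN$. So $V_N$ is bounded, and $D\varphi$ is square summable on $H$ by \eqref{squares}. For every fixed $K$, the Cauchy--Schwarz inequality on $B_N\setminus B_K$ yields
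\[
\limsup_{N\to\infty}V_N^2\le C\sum_{v\in H\setminus B_K}(D\varphi_v)^2 .
\]
Letting $K\to\infty$ proves the claim.

Finally, let $L$ be a row that meets $B_{4N}$ and is not $N$-good. Then $\varphi$ has a zero on the segment $L\cap B_{8N}$, so on this segment $\varphi\le\sum_{v\in L\cap B_{8N}}|D\varphi_v|$. On the $N$-good rows we use $\varphi\le t$. A row has at most $8N+1$ vertices in $B_{4N}$, and hence
\[
\sum_{v\in B_{4N}}\varphi_v\le(8N+1)(8NV_{8N}+tk_N).
\]
Inserting this in \eqref{energy}, we obtain for all large $N$
\[
0<E_{T_0}\le\mathcal{E}_N\le C\Big(V_{4N}+V_{8N}+\frac{k_N}N\Big).
\]
Since $V_N\to0$, it follows that $k_N\to\infty$.
\end{proof}

It remains to combine the three directions of the lattice.

\begin{proof}[Proof of Theorem \ref{thm:doyle}]
For $j=0,1,2$ let $\omega_j=e^{2\pi ij/3}$ and $q^{(j)}_v=r_{v+\omega_j}/r_v$. Since $\omega_0+\omega_1+\omega_2=0$,
\[
q^{(0)}_v\,q^{(1)}_{v+\omega_0}\,q^{(2)}_{v+\omega_0+\omega_1}=1,\qquad\forall v\in H.
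\]
Suppose that some $q^{(j)}$ is not constant. Then the product of the three suprema is larger than $1$, possibly infinite. So we can choose $t_j$ with
\[
0<t_j<\sup_H q^{(j)},\qquad t_0t_1t_2=1.
\]
Apply Lemma \ref{lem:rows} to each pair $(\omega_j,t_j)$. For large $N$ there are at least two $N$-good rows in each direction. Hence there are $N$-good rows $L_0,L_1,L_2$, in the directions $\omega_0,\omega_1,\omega_2$, with no point common to all three.

Any two of the $\omega_j$ form a basis of $H$, so these rows meet pairwise at lattice points and bound an equilateral triangle. Its side length is an integer $k\ge1$. Two lines that pass within $4N$ of the origin and cross at the angle $\pi/3$ meet within $4N/\sin(\pi/6)=8N$ of the origin. Thus all lattice points on the boundary of the triangle lie in $B_{8N}$.

With one of its two orientations, this boundary is a closed path consisting of $k$ steps $\omega_j$ along $L_j$ for each $j$. A step along $L_j$ multiplies the radius by more than $t_j$. Going once around the path gives
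\[
1>(t_0t_1t_2)^k=1,
\]
a contradiction. So every $q^{(j)}$ is constant, and \eqref{spiral} holds with $x=q^{(0)}$ and $y=1/q^{(2)}$.
\end{proof}

\end{document}
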